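\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\D}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}
\newcommand{\ul}{\underline}
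\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Invariants of gradings on Cartan type Lie algebras]{Invariants of gradings on restricted\\ Cartan type Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a simple restricted Lie algebra of type $W(m;\ul1)$, $S(m;\ul1)$ or $H(m;\ul1)$ over an algebraically closed field of characteristic $p>3$, graded by an abelian group $G$. We determine the invariants of the stabilizer of the grading on every homogeneous component and prove that they form a polynomial algebra. The grading is arbitrary in type $W$. In types $S$ and $H$ it is assumed toral, which is automatic if $G$ has no $p$-torsion. For cyclic groups of order prime to $p$, we obtain a counterpart of Vinberg's theory of $\theta$-groups. The little Weyl groups are general linear groups over finite fields, and the Chevalley restriction theorem holds up to a power of the Frobenius map, which we compute.
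\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L$ be a finite-dimensional restricted Lie algebra over an algebraically closed field $\FF$ of characteristic $p$. Let $G$ be an abelian group with identity element $e$.

\begin{df}
A {\em $G$-grading} on $L$ is a decomposition $L=\bigoplus_{g\in G}L_g$ with $[L_g,L_h]\subset L_{gh}$. Its {\em stabilizer} is the algebraic group $\cA$ of those automorphisms of $L$ that map each $L_g$ onto itself.
\end{df}

A grading therefore comes with a representation of $\cA$ on each component. We write $\FF[L_g]^\cA$ for the algebra of invariant polynomial functions on $L_g$.

\begin{df}
A {\em Cartan subspace} of $L_g$ is a maximal subspace $\fc\subset L_g$ consisting of commuting semisimple elements. Its {\em little Weyl group} is $N_\cA(\fc)/Z_\cA(\fc)$.
\end{df}

For classical Lie algebras, much of the interest in gradings comes from these representations. Extending the work of Kostant and Rallis \cite{KR}, Vinberg \cite{Vi} considered a complex reductive Lie algebra graded by a cyclic group $\langle g\rangle$. He proved that the invariants on $L_g$ of the connected group with Lie algebra $L_e$ form a polynomial algebra. Restriction identifies them with the invariants of a complex reflection group on a Cartan subspace. Levy \cite{Le} carried this over to good characteristic, for gradings of order prime to $p$. See \cite{EK} for the classification of gradings, and \cite{KY} for cyclic gradings on classical algebras in arbitrary characteristic.

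For the Cartan type algebras, Bahturin and Kochetov \cite{BK} showed that all gradings on the simple restricted Witt, special and Hamiltonian algebras come from the truncated polynomial algebra, and classified them in the first two cases. The invariant theory, to our knowledge, has been developed only for the trivial grading. There Premet \cite{Pr} proved that the invariants of $W(m;\ul1)$ restrict isomorphically to the Dickson invariants of $\GL_m(\FF_p)$. Special and Hamiltonian algebras are treated in \cite{BFS,WCL,Sk}. Since the automorphism groups are far from reductive, Vinberg's arguments are not available.

The purpose of this paper is to determine $\FF[L_g]^\cA$ for these three series. We prove that it is a {\em polynomial algebra} for every $g\in G$, and we construct its generators (Theorem \ref{main}). In type $W$ this holds for every grading by any abelian group. In types $S$ and $H$ it holds for all toral gradings, hence for all gradings if $G$ has no $p$-torsion.

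In Vinberg's setting, where $G=\langle g\rangle$ has order $n$ prime to $p$, we obtain more (Theorem \ref{cyclic}). Let $\FF_q$ be the field generated by the $n$-th roots of unity. We construct a Cartan subspace $\fc$, of the largest possible dimension $a$, whose little Weyl group is $\GL_a(\FF_q)$. The quotient map is flat and has a linear section. In contrast with the reductive case and with the trivial grading, the restriction map
\[
\FF[L_g]^\cA\to\FF[\fc]^{\GL_a(\FF_q)}
\]
need not be surjective. It is injective, and its image consists of the $p^j$-th powers, for an integer $j$ that can be read off from the grading. Non-toral gradings in types $S$ and $H$, as well as the contact and Melikyan algebras, are not covered here.

The approach is to reduce to a classical representation. We take a homogeneous nilpotent derivation $E$ for which as many of $E,E^p,E^{p^2},\ldots$ as possible are independent at the origin, say $k$ of them. A transversal slice at $E$ gives an upper bound for the algebra of invariants. The use of such slices goes back to Kostant \cite{Ko}, and for the trivial grading on $W(m;\ul1)$ ours is the one used by Premet \cite{Pr}. To attain the bound, we subtract from $D^{p^k}$ a combination of lower $p$-th powers of $D$ so as to cancel its value at the origin. The coefficients of this combination, together with the classical invariants of the linear part of what remains, are rational invariants of $D$. A valuation argument shows that they have no poles.

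Section \ref{cartan} collects what we need about Cartan type algebras and their gradings. The slices are constructed in Section \ref{slices}, and the invariants in Section \ref{invariants}. Section \ref{cyclic_section} deals with cyclic gradings.

\section{Cartan type Lie algebras}\label{cartan}

Throughout, $p>3$. Let $\ca=\FF[w_1,\ldots,w_m]/(w_1^p,\ldots,w_m^p)$, with maximal ideal $\M$ and evaluation at the origin $\ve:\ca\to\FF$. Let $W=\Der\ca$ and $\D_i=\D/\D w_i$. The {\em value at the origin} of $X\in W$ is the functional $\ve X$.

\begin{df}
In {\em type $W$}, put $L=\wh L=W$. In {\em type $S$} ($m\ge3$) and {\em type $H$} ($m=2r$), put, respectively,
\[
\omega=dw_1\wedge\cdots\wedge dw_m\quad\mbox{and}\quad\omega=\sum_{i=1}^r dw_i\wedge dw_{r+i},
\]
and let $\wh L=\{X\in W\mid X\omega=0\}$. Then $L$ is the first derived algebra of $\wh L$ in type $S$ and the second derived algebra in type $H$.
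\end{df}

The algebra $L$ is simple and restricted. We use the following facts from \cite[\S4.2 and \S7.3]{St}.
\begin{itemize}
\item In type $S$, the algebra $L$ is spanned by the fields $\D_j(f)\D_i-\D_i(f)\D_j$. The fields $\bigl(\prod_{j\ne i}w_j^{p-1}\bigr)\D_i$ span a complement in $\wh L$.
\item In type $H$, the map $X\mapsto i_X\omega$ identifies $\wh L$ with the closed $1$-forms. The field corresponding to $df$ is the {\em Hamiltonian field} of $f$. The algebra $L$ is spanned by the Hamiltonian fields of all monomials except $\prod_i w_i^{p-1}$. This monomial and the forms $w_i^{p-1}dw_i$ give a complement in $\wh L$.
\item The automorphisms of $L$ are induced by the automorphisms of $\ca$, which in types $S$ and $H$ must preserve the line $\FF\omega$.
\end{itemize}

\begin{theorem}[{\cite[\S4]{BK}}]\label{BK}
Every $G$-grading on $L$ is induced by a unique $G$-grading on $\ca$ for which, in types $S$ and $H$, the form $\omega$ is homogeneous. For every $G$-grading on $\ca$, there are homogeneous elements $z_1,\ldots,z_s\in1+\M$ and $m-s$ homogeneous elements of $\M$ with the following properties. The latter elements and the $z_i-1$ form a basis of $\M$ modulo $\M^2$, and the degrees of the $z_i$ form a basis of an elementary $p$-subgroup $P\subset G$.\hfill$\square$
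\end{theorem}

Thus $\cA$ is the group of automorphisms of the graded algebra $\ca$ that preserve $\FF\omega$, the last condition being void in type $W$.

We call the $m-s$ elements of $\M$ in Theorem \ref{BK} the {\em free variables}. The $z_i$ generate a subalgebra $R\cong\FF P$. For $b\in P$, let $z^b$ be the monomial in the $z_i$ of degree $b$. Let $\ft$ be the span of the derivations $z_i\,\D/\D z_i$, so that $\Der R=R\ot\ft$. The free variables generate an ideal $J$, which is the largest proper graded ideal of $\ca$. The group $\cA$ preserves $J$. It acts trivially on $\ca/J=R$, because it preserves degrees and $\ve$.

\begin{df}
A grading on $L$ is {\em toral} if, after applying an automorphism of $L$, the variables $w_1,\ldots,w_m$ are homogeneous.
\end{df}

For a toral grading, $P$ is trivial, $R=\FF$, $J=\M$, and we take the $w_i$ as the free variables. If $G$ has no $p$-torsion, then every $G$-grading on $L$ is toral \cite{McG}. {\em From now on, we fix a $G$-grading on $L$, and in types $S$ and $H$ we assume that it is toral.}

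\begin{lemma}\label{tangent}
The Lie algebra of $\cA$ contains $\fa=\{X\in\wh L_e\mid \ve X=0\}$.
\end{lemma}

\begin{proof}
Let $\cA_\ca$ be the automorphism group of the graded algebra $\ca$. An element of $\cA_\ca$ is given by the images of the generators. These must have the same degrees and the same values under $\ve$ as the generators, and the only further condition, invertibility, is open. Hence the Lie algebra of $\cA_\ca$ is $\{X\in W_e\mid\ve X=0\}$. This settles type $W$.

In types $S$ and $H$, the map $\varphi\mapsto\varphi\omega$ sends $\cA_\ca$ to the space of exact forms of the same degree as $\omega$. Its differential is $X\mapsto d(i_X\omega)$. Every form in that space equals $d(i_X\omega)$ for some $X\in W_e$, and removing the constant part of $X$ does not change $d(i_X\omega)$. So the differential is surjective, and the stabilizer of $\omega$ in $\cA_\ca$ is smooth with Lie algebra $\fa$.
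\end{proof}

\section{Transversal slices}\label{slices}

Fix $g\in G$ and put $V=L_g$.

\begin{df}\label{chain}
Choose free variables $x_0,x_1,\ldots$ one at a time, each not used before, so that $\deg x_i\in g^{-p^i}P$. In type $H$, the partner of $x_i$ in $\omega$ is used up at the same step. We denote it by $y_i$, with the sign chosen so that $dx_i\wedge dy_i$ is a summand of $\omega$. Stop when no variable of the required degree is left. In type $S$, stop also when only one unused variable remains.

Let $k\ge0$ be the number of variables $x_i$, let $u_1,\ldots,u_\ell$ be the unused free variables, and put
\[
h=g^{p^k},\qquad I=\{i\mid 0\le i<k,\ g^{p^i}\in hP\},\qquad b_i=hg^{-p^i}\in P\quad(i\in I).
\]
\end{df}

Multiplying the free variables by monomials $z^b$, we may assume that $\deg x_i=g^{-p^i}$, and that any two $u_j$ whose degrees are congruent modulo $P$ have equal degrees. By construction,
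\begin{equation}\label{missing}
\deg(\D/\D u_j)\notin hP\ \mbox{ for all }j,\ \mbox{ except possibly in type $S$ with }\ell=1.
\end{equation}

Let $U$ be the span of the $u_j$. Let $\fg$ be $\gl(U)$, $\fsl(U)$ or $\fsp(U)$ in type $W$, $S$ or $H$, respectively, realized by linear vector fields. Let $K$ be the group of degree-preserving elements of $\GL(U)$ in types $W$ and $S$, and of $\Sp(U)$ in type $H$. Put
\[
\fu=(R\ot\fg)_h,\qquad \ft_h=\begin{cases}\ft&\mbox{if }h\in P,\\0&\mbox{otherwise.}\end{cases}
\]
Setting all $z_i=1$ identifies $\fu$, as a $K$-module, with a homogeneous component of $\fg$ for the grading by $G/P$.

Let $B$ be the subalgebra generated by the $x_i$. We identify it with the divided power algebra with basis $x^{(j)}$, $0\le j<p^k$, by putting $x_i=x^{(p^i)}$. Then $\deg x^{(j)}=g^{-j}$. Define
\[
\delta:x^{(j)}\mapsto x^{(j-1)},\qquad \delta_i=\delta^{p^i}\quad(0\le i<k),\qquad \tau=x^{(p^k-1)}.
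\]
The derivation $\delta$ has degree $g$ and divergence zero, and $B=\delta(B)\oplus\FF\tau$. The $\delta_i$ commute and satisfy $\ve\delta_i(x_j)=1$ for $i=j$ and $0$ otherwise, so they form a $B$-basis of $\Der B$. Multiplication by $\tau$ takes degree $h$ to degree $g$. If $k=0$, then $B=\FF$, $\delta=0$ and $\tau=1$.

\begin{lemma}\label{powers}
Let $M$ be a vector space, $X$ a linear operator on $B\ot M$, and $\ve_0:B\ot M\to M$ the map that sets all $x_i=0$. Then $Y=\delta+\tau X$ satisfies
\[
\ve_0Y^j=\ve_0\delta^j\quad(0\le j<p^k),\qquad \ve_0Y^{p^k}=\ve_0X.
\]
In particular, for $Y=\delta+\tau\sum_ic_i\delta_i\in\Der B$ with $c_i\in\FF$, the functionals $\ve Y^j$, $j<p^k$, form a basis of $B^*$, and the characteristic polynomial of $Y$ is $T^{p^k}-\sum_ic_iT^{p^i}$.
\end{lemma}

\begin{proof}
Since $\tau v=\tau\ve_0(v)$ for $v\in B\ot M$, the operator $\ve_0\delta^j\tau$ is zero for $j<p^k-1$ and equals $\ve_0$ for $j=p^k-1$. The formulas follow by induction on $j$. In the special case, they show that $\ve$ is a cyclic vector of $B^*$ annihilated by the stated polynomial.
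\end{proof}

Each $X\in\Der B$ has a {\em lift} $\wt X\in\wh L$. In type $W$, it is the extension of $X$ that annihilates all other variables. In type $S$, it is $X-\dv(X)\,u_\ell\,\D/\D u_\ell$. In type $H$, it is the Hamiltonian field of $\sum_iX(x_i)y_i$. The map $X\mapsto\wt X$ is a degree-preserving homomorphism of Lie algebras. We put
\[
E=\wt\delta.
\]

\begin{lemma}\label{split}
Let $Y\in\Der B$ be such that $Y,Y^p,\ldots,Y^{p^{k-1}}$ have linearly independent values at the origin. Put $\rho=\det\bigl(Y^{p^i}(x_j)\bigr)$. In type $S$, replace $u_\ell$ by $\rho u_\ell$. In type $H$, replace each $y_i$ by $\sum_jY^{p^i}(x_j)y_j$. Then, for every $Z\in\Der B$ commuting with $Y$, the lift $\wt Z$ annihilates all the resulting variables other than the $x_i$.
\end{lemma}

\begin{proof}
The element $\rho$ is invertible, so these are changes of variables. The derivation $Z$ annihilates the wedge product of the $Y^{p^i}$, which means that $Z(\rho)=\rho\dv Z$. This gives $\wt Z(\rho u_\ell)=0$ in type $S$. In type $H$, the lift $\wt Z$ sends $\sum_jX(x_j)y_j$ to $\sum_j[Z,X](x_j)y_j$ for every $X\in\Der B$.
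\end{proof}

Give {\em weight} $0$ to the $z_i$ and the $x_i$, weight $1$ to the $u_j$, and weight $2$ to the $y_i$. This defines a one-parameter subgroup $\gamma$ of $\cA$ that fixes $E$. We indicate weight components by superscripts, and write $V^+$ for the sum of the components of $V$ of positive weight. Note that
\[
\ca^0=B\ot R,\qquad \ca^1=B\ot R\ot U.
\]

For $f\in B$ and $A\in\fg$, the symbol $fA$ has its usual meaning in types $W$ and $S$. In type $H$, it denotes the Hamiltonian field of $fq_A$, where $q_A$ is the quadratic Hamiltonian of $A$. The complements to $L$ in $\wh L$ described in Section \ref{cartan} have no component of weight $0$, so $L^0=\wh L^0$. In all three types,
\begin{equation}\label{weight0}
L^0\cong B\ot R\ot\bigl(\langle\delta_0,\ldots,\delta_{k-1}\rangle\oplus\ft\oplus\fg\bigr),
\end{equation}
with the three summands spanned by the fields $z^b\,\wt{f\delta_i}$, $z^bft$ and $z^bfA$. Under this identification, $\ad E$ acts as $\delta$ on the factor $B$.

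\begin{df}
The {\em slice} $\cS\subset V$ is the affine subspace consisting of the fields
\[
D(c,t,A)=E+\sum_{i\in I}c_iz^{b_i}\,\wt{\tau\delta_i}+\tau z^ht+\tau A,\qquad c\in\FF^I,\ t\in\ft_h,\ A\in\fu,
\]
where the term $\tau z^ht$ is omitted if $h\notin P$.
\end{df}

\begin{lemma}\label{shape}
Let $D=D(c,t,A)$. In type $S$, replace $u_\ell$ by $\rho u_\ell$, where $\rho$ is given by Lemma \ref{split} for $Y=\delta+\tau\sum_ic_i\delta_i$. Then $D$ acts on $\ca^0\oplus\ca^1$ as
\[
\delta+\tau X,\quad\mbox{where}\quad X=\sum_{i\in I}c_iz^{b_i}\delta_i+z^ht+A.
\]
Moreover, $D(c,t,A)$ is $\cA$-conjugate to $D(c,t,\kappa A\kappa^{-1})$ for every $\kappa\in K$.
\end{lemma}

\begin{proof}
In types $W$ and $H$, both assertions are immediate, with $\kappa$ acting by linear substitution of the $u_j$. In type $S$, the element $\rho$ has degree $e$, and $\ve(\rho)=1$ by Lemma \ref{powers}. Hence $\tau\rho=\tau$, so $\tau A$ has the same expression in the old and the new variables. The first assertion now follows from Lemma \ref{split}. Linear substitutions of the new variables $u_j$ multiply $\omega$ by scalars, which gives the second.
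\end{proof}

\begin{prop}\label{dense}
The morphism $\cA\times(\cS+V^+)\to V$ given by the action is dominant.
\end{prop}

\begin{proof}
We show that its differential at $(1,E)$ is surjective. By Lemma \ref{tangent}, it is enough to prove that
\begin{equation}\label{transversal}
V=[\fa,E]+(\cS-E)+V^+.
\end{equation}

First we check that $[\fa,E]=[\wh L_e,E]$. The centralizer of $E$ in $\wh L$ is a graded $R$-submodule of $W$. It contains the $\wt{\delta_i}$, the $\D/\D u_j$ and $\ft$. In type $H$, it also contains the fields corresponding to the $1$-forms on $B$ dual to the basis $\delta_i$, since these forms are closed and $\delta$-invariant. So the values of the centralizer at the origin fill the tangent space $(\M/\M^2)^*$. This space is graded by $G/P$, and the degree of a field can be changed within a coset of $P$, without changing its value, by multiplying by some $z^b$. Hence the value of any $X\in\wh L_e$ is also the value of a field of degree $e$ commuting with $E$. The claim follows.

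As $\ad E$ is homogeneous of degree $g$, it remains to show that each $V^w$ with $w\le0$ lies in $[\wh L,E]+(\cS-E)$.

For $w=0$, this follows from (\ref{weight0}) and the decomposition $B=\delta(B)\oplus\FF\tau$.

For $w=-1$, the space $\wh L^{-1}$ is identified with $B\ot R\ot\langle\D/\D u_j\rangle$, and $\ad E$ acts as $\delta$ on $B$. In type $H$, we use here the Hamiltonians in $B\ot U$. By (\ref{missing}), no nonzero element of $\tau\ot R\ot\langle\D/\D u_j\rangle$ has degree $g$, unless we are in type $S$ with $\ell=1$. In that case, the coefficient of $\D/\D u_1$ in an element of $L$ is a sum of partial derivatives with respect to the $x_i$, so it does not involve $\tau$. In either case, $V^{-1}\subset[\wh L,E]$.

The weight $w=-2$ occurs only in type $H$ with $k\ge1$. The space $\wh L^{-2}$ corresponds to the closed $1$-forms $\beta$ on $B$, and $L^{-2}$ to the exact ones. The operator $\ad E$ sends $\beta$ to $d(\beta(\delta))$. Exact forms $\beta$ give all values $\beta(\delta)\in\delta(B)$, and $\beta=x_{k-1}^{p-1}dx_{k-1}$ gives $\beta(\delta)=-\tau$. Hence $L^{-2}\subset[\wh L,E]$. This proves (\ref{transversal}).
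\end{proof}

\section{Invariants}\label{invariants}

We begin with the classical representation $(K,\fu)$. Its elements will be viewed as operators on $U$ by setting all $z_i=1$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[1)] If $A\in\fu$ is nilpotent, then $0$ lies in the closure of its $K$-orbit.
\item[2)] The algebra $\FF[\fu]^K$ is integral over the subalgebra generated by the coefficients of the characteristic polynomial of $A$.
\item[3)] The algebra $\FF[\fu]^K$ is a polynomial algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $G/P$, we may assume that $P$ is trivial.

1) The kernel of $A$ is graded, so by induction $A$ is strictly triangular in some homogeneous basis. In the symplectic case, we choose a homogeneous $u\in\ker A$ and pass to $u^\perp/\FF u$, which produces a symplectic basis of this kind. A suitable diagonal one-parameter subgroup of $K$ then sends $A$ to $0$.

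2) By 1), the coefficients of the characteristic polynomial define the null cone. Since $K$ is reductive, the assertion is Hilbert's finiteness criterion.

3) If $h$ has infinite order, then all $A\in\fu$ are nilpotent and $\FF[\fu]^K=\FF$. Let $h$ have order $n$.

Suppose $\fg=\gl(U)$. The pair $(K,\fu)$ is a product over the cosets of $\langle h\rangle$, so we may assume that $U=\bigoplus_{i\in\ZZ_n}U_i$ and $A(U_i)\subset U_{i+1}$. Let $U_0$ have the least dimension $d$. For $A$ in general position, $A^n$ is invertible on $U_0$ and has distinct eigenvalues there. Apply 1) to the nilpotent summand in the Fitting decomposition of $A$. We see that the orbit closure of $A$ contains an operator of the following standard form. It vanishes on fixed complements to fixed $d$-dimensional subspaces of the $U_i$, and on these subspaces it is given by $n-1$ identity matrices and one companion matrix. The coefficients of the characteristic polynomial of $A^n|_{U_0}$ are coordinates on the affine space of standard forms. Hence they generate $\FF[\fu]^K$ freely.

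If $\fg=\fsl(U)$ and $h\ne e$, then $\fu$ is the same as for $\gl(U)$. If $h=e$, a general element is conjugate to a tuple of companion matrices whose traces add up to zero, and the same argument applies.

Let $\fg=\fsp(U)$. The symplectic form pairs the cosets of $\langle h\rangle$. Two distinct paired cosets contribute a factor of the type just considered. So assume that $U=\bigoplus_{i\in\ZZ_n}U_i$, with $U_i$ dual to $U_{i_0-i}$. If $p\nmid n$, then $K$ is the connected fixed group of an automorphism of $\Sp(U)$ of order dividing $n$, and $\fu$ is the eigenspace for a primitive $n$-th root of unity. The invariants form a polynomial algebra by Levy's theorem \cite{Le}, which applies to $\Sp(U)$ in odd characteristic.

If $p\mid n$, then $n\ge5$, so some arrow $U_i\to U_{i+1}$ of the cycle is not self-dual. Subdivide it by a new space $M$ with $\dim M\ge\dim U_i$, and subdivide the dual arrow by $M^*$. By the fundamental theorems for the general linear group \cite{DP},
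\[
\FF[\Hom(U_i,M)\oplus\Hom(M,U_{i+1})]^{\GL(M)}=\FF[\Hom(U_i,U_{i+1})].
\]
Thus the algebra of invariants is unchanged. The new cycle has length $n+2$, which is prime to $p$.
\end{proof}

\begin{theorem}\label{main}
Let $\FF$ be an algebraically closed field of characteristic $p>3$, and let $G$ be an abelian group. Let $L$ be of type $W$ with an arbitrary $G$-grading, or of type $S$ or $H$ with a toral $G$-grading. Then, for every $g\in G$, restriction to the slice $\cS$ is an isomorphism
\[
\FF[L_g]^\cA\;\cong\;\FF[c_i\mid i\in I]\ot\FF[\ft_h]\ot\FF[\fu]^K.
\]
In particular, $\FF[L_g]^\cA$ is a polynomial algebra. The invariant corresponding to $c_i$ is homogeneous of degree $p^k-p^i$. A homogeneous element of degree $d$ in $\FF[\ft_h]\ot\FF[\fu]^K$ corresponds to an invariant of degree $dp^k$.
\end{theorem}

\begin{proof}
The proof has four steps.

\medskip

{\bf Step 1}: Restriction is injective, and its image is contained in the right-hand side.

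By Proposition \ref{dense}, an invariant is determined by its restriction to $\cS+V^+$. The one-parameter subgroup $\gamma$ fixes $\cS$ pointwise and contracts $V^+$ to zero. So the invariant is determined by its restriction to $\cS$. This restriction is $K$-invariant as a function of $A$, by Lemma \ref{shape}.

\medskip

{\bf Step 2}: Every element of the right-hand side extends to an invariant regular function on an $\cA$-stable open set $V^\circ\supset\cS$.

A derivation $Y$ of $\ca$ induces an $R$-linear map $\wb Y:J/J^2\to R$. Define
\[
V^\circ=\{D\in V\mid \wb D,\wb{D^p},\ldots,\wb{D^{p^{k-1}}}\mbox{ are linearly independent over }R\}.
\]
Nonzero homogeneous elements of $R$ are invertible. Hence graded $R$-modules have homogeneous bases, and independence of homogeneous elements can be tested at $z_1=\cdots=z_s=1$. So $V^\circ$ is open and $\cA$-stable. For $D\in V^\circ$, let $N(D)\subset J/J^2$ be the common kernel of the $k$ maps above.

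Suppose first that $D\in D(c,t,A)+V^+$. Then $D$ preserves the filtration of $\ca$ by weight and acts on its quotients as $D(c,t,A)$ does. By Lemmas \ref{powers} and \ref{shape}, all $\wb{D^{p^i}}$ vanish on the variables $u_j$ and $y_j$. For $i<k$, they form the basis dual to the $x_j$. Thus $D\in V^\circ$, the module $N(D)$ is spanned by the $u_j$ and $y_j$, and
\begin{equation}\label{relation}
\wb{D^{p^k}}=\sum_{i\in I}c_iz^{b_i}\,\wb{D^{p^i}}.
\end{equation}

The existence of a relation of the form (\ref{relation}) is a closed and $\cA$-stable condition on $V^\circ$. By Proposition \ref{dense}, it holds on all of $V^\circ$. Its coefficients $c_i(D)$ are unique, so they are invariant regular functions on $V^\circ$, and they extend the coordinates $c_i$ on $\cS$.

For $D\in V^\circ$, consider the derivation of degree $h$
\[
\Phi(D)=D^{p^k}-\sum_{i\in I}c_i(D)z^{b_i}D^{p^i}.
\]
By (\ref{relation}), it preserves $J$, hence also $J^2$. It therefore induces a derivation of $R$ of degree $h$. This derivation is zero if $h\notin P$, and otherwise it has the form $z^h\,t(D)$ with $t(D)\in\ft$.

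If $P$ is trivial, $\Phi$ is $\cA$-equivariant. In general, an element of $\cA$ changes each $z^{b_i}$ by an element of $J$, so $\Phi$ is equivariant up to terms in $\sum_{i<k}J\,D^{p^i}$. Such terms induce zero both on $R$ and on $N(D)$. Consequently, $t(D)$ is invariant, and the following closed conditions on $D\in V^\circ$ are $\cA$-stable:
\begin{itemize}
\item $\Phi(D)$ preserves $N(D)$;
\item in type $S$, the trace of $\Phi(D)$ on $N(D)$ is zero;
\item in type $H$, we have $N(D)^\perp\subset N(D)$ for the symplectic form that $\omega$ defines on $\M/\M^2$.
\end{itemize}
For $D\in D(c,t,A)+V^+$, Lemmas \ref{powers} and \ref{shape} show that $\Phi(D)$ acts as $z^ht+A$ on $R$ and on the weight $1$ part $R\ot U$ of $J/J^2$. In type $H$, the space $N(D)^\perp$ is spanned by the $y_j$. So the three conditions hold on $\cS+V^+$, and therefore on $V^\circ$.

Put $\wb N(D)=N(D)$ in types $W$ and $S$, and $\wb N(D)=N(D)/N(D)^\perp$ in type $H$. In type $H$, the field $\Phi(D)$ belongs to $\wh L$, so it acts on $\wb N(D)$ as an element of the symplectic Lie algebra. Choose a homogeneous $R$-basis of $\wb N(D)$ with the same degrees as $u_1,\ldots,u_\ell$. In type $H$, we require the same Gram matrix as well. The effect of $\Phi(D)$ on this basis is described by an element $A(D)\in\fu$.

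By our normalization of the degrees of the $u_j$, any two such bases differ by an element of $K$. So $A(D)$ is well defined up to $K$-conjugacy. This conjugacy class is $\cA$-invariant: in type $H$, an element of $\cA$ may rescale the symplectic form, but rescaling the basis does not change $A(D)$. The bases can be chosen to depend regularly on $D$ near any point of $V^\circ$. Hence $F(A(D))$ is an invariant regular function on $V^\circ$ for every $F\in\FF[\fu]^K$.

At $D=D(c,t,A)$, we have $t(D)=t$ and may take $A(D)=A$. This completes Step 2. The degrees of homogeneity are as stated, by (\ref{relation}) and the definition of $\Phi$.

\medskip

{\bf Step 3}: The functions $c_i(D)$ and $t(D)$ are polynomial.

Let $|\cdot|$ be the absolute value on the field $\FF(V)$ attached to an irreducible hypersurface in $V$, extended to an algebraic closure $\Omega$. We call an element of $\Omega$ {\em integral} if its absolute value is at most $1$. It suffices to prove that our functions are integral for every such absolute value.

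Let $D\in V\ot\Omega$ be the generic point of $V$, and write $c_i=c_i(D)$ and $t=t(D)=\sum_jt_jz_j\,\D/\D z_j$. The eigenvalues of $D$ on $\ca\ot\Omega$ are integral. By Proposition \ref{dense}, $D$ is conjugate over $\Omega$ to a point of $\cS+V^+$. Passing to the quotient of $\ca$ by the ideal of elements of positive weight, we see that the operator
\[
Y(c,t)=\delta+\tau\Bigl(\sum_{i\in I}c_iz^{b_i}\delta_i+z^ht\Bigr)
\]
on $B\ot R\ot\Omega$ has integral eigenvalues. On the other hand,
\[
t_j=\ve\bigl(D^{p^k}z_j\bigr)-\sum_{i\in I}c_i\,\ve\bigl(D^{p^i}z_j\bigr),
\]
and the $\ve(D^{p^i}z_j)$ are polynomial functions on $V$. Hence
\begin{equation}\label{tbound}
|t_j|\le\max\bigl(1,\max_i|c_i|\bigr).
\end{equation}

Assume that some $c_i$ is not integral. Choose $\lambda\in\Omega$ with
\[
|\lambda|=\max_{i\in I}|c_i|^{1/(p^k-p^i)}>1.
\]
Conjugation by the automorphism $x^{(j)}\mapsto\lambda^jx^{(j)}$ turns $\lambda^{-1}Y(c,t)$ into $Y(c',t')$, where
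\[
c_i'=\lambda^{p^i-p^k}c_i,\qquad t'=\lambda^{-p^k}t.
\]
All $c_i'$ are integral, and at least one has absolute value $1$. By (\ref{tbound}), we have $|t_j|\le|\lambda|^{p^k-1}$, so $|t_j'|<1$. Therefore $Y(c',t')$ can be reduced modulo the maximal ideal of the valuation ring, and its reduction is $Y(\wb c,0)$ with $\wb c\ne0$.

All eigenvalues of $Y(c',t')$ have absolute value less than $1$, so $Y(\wb c,0)$ is nilpotent. But this operator is $R$-linear. By Lemma \ref{powers}, its specialization at $z_1=\cdots=z_s=1$ has characteristic polynomial $T^{p^k}-\sum_i\wb c_iT^{p^i}\ne T^{p^k}$. This contradiction shows that the $c_i$ are integral. By (\ref{tbound}), so are the $t_j$.

\medskip

{\bf Step 4}: The functions $F(A(D))$, $F\in\FF[\fu]^K$, are polynomial.

By Step 3, $\Phi(D)$ depends polynomially on $D$. We keep the notation of that step and view $A(D)$ as a matrix by setting all $z_i=1$.

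If $h\notin P$, then $\Phi(D)$ acts $R$-linearly on $\wb N(D)$, and $A(D)$ is its matrix on the quotient by $(z_1-1,\ldots,z_s-1)\wb N(D)$. If $h\in P$, then the operator $z^{-h}\Phi(D)$ has degree $e$. It preserves the span of the chosen basis of $\wb N(D)$, and its matrix there is $A(D)$. In both cases, the eigenvalues of $A(D)$ are among the eigenvalues of an operator on $\ca$ that depends polynomially on $D$. So they are integral, and by Lemma \ref{linear} so is $F(A(D))$.

The functions constructed in Step 2 thus belong to $\FF[V]^\cA$, and the restriction map is onto. The last factor is a polynomial algebra by Lemma \ref{linear}.
\end{proof}

\begin{corollary}
If $G$ has no $p$-torsion, then $\FF[L_g]^\cA$ is a polynomial algebra for every $G$-grading on a simple restricted Lie algebra $L$ of type $W$, $S$ or $H$ and every $g\in G$.\hfill$\square$
\end{corollary}

\begin{remark}
The invariants are not, in general, determined by the characteristic polynomial of $D$. Take $L=W(2;\ul1)$, $s=1$ and $G=P=\langle g\rangle$. Then $k=1$, $h=e$, $I=\{0\}$ and $U=0$, so there are two generators, of degrees $p-1$ and $p$. The characteristic polynomial on $\ca$ has the form $T^{p^2}+\psi_1T^p+\psi_0T$. Since $D$ has degree $g$, we have $\psi_0=0$ on $L_g$, which leaves a single invariant, of degree $p^2-p$.
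\end{remark}

\section{Cyclic gradings}\label{cyclic_section}

Now let $G=\langle g\rangle$ be cyclic of order $n$ prime to $p$, so that every $G$-grading is toral. Let $f$ be the order of $p$ modulo $n$, and put $q=p^f$. Write the integer $k$ of Definition \ref{chain} as
\[
k=af+j,\qquad 0\le j<f.
\]
Then $I=\{j+fl\mid 0\le l<a\}$.

We will use Dickson's theorem \cite{Di}. Let $\Lambda$ be an $a$-dimensional vector space over $\FF_q$. For $Y\in\Hom_{\FF_q}(\Lambda,\FF)$, write
\begin{equation}\label{dickson}
\prod_{\lambda\in\Lambda}\bigl(T-Y(\lambda)\bigr)=T^{q^a}-\sum_{l=0}^{a-1}d_l(Y)\,T^{q^l}.
\end{equation}
Then $d_0,\ldots,d_{a-1}$ freely generate the algebra of polynomial invariants of $\GL(\Lambda)=\GL_a(\FF_q)$ on $\Hom_{\FF_q}(\Lambda,\FF)$.

\begin{theorem}\label{cyclic}
Let $L$ be a simple restricted Lie algebra of type $W$, $S$ or $H$ over an algebraically closed field $\FF$ of characteristic $p>3$, graded by $G=\langle g\rangle$ as above.
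\begin{enumerate}
\item[1)] The algebra $\FF[L_g]^\cA$ is freely generated by $a$ polynomials $c_{j+fl}$, $0\le l<a$, of degrees $p^j(q^a-q^l)$. They are determined by
\begin{equation}\label{charpoly}
\det(T-D\mid\ca)=\Bigl(T^{p^k}-\sum_{i\in I}c_i(D)\,T^{p^i}\Bigr)^{p^{m-k}}.
\end{equation}
The affine subspace $\{D(c,0,0)\mid c\in\FF^I\}$ is a section of the quotient map.
\item[2)] There is a Cartan subspace $\fc\subset L_g$ of dimension $a$ whose little Weyl group is $\GL_a(\FF_q)$. No Cartan subspace has larger dimension.
\item[3)] Restriction to $\fc$ is an isomorphism
\[
\FF[L_g]^\cA\;\cong\;\bigl\{F^{p^j}\bigm|F\in\FF[\fc]^{\GL_a(\FF_q)}\bigr\}.
\]
It maps onto $\FF[\fc]^{\GL_a(\FF_q)}$ if and only if $j=0$ or $a=0$.
\item[4)] The $c_i$ form a regular sequence whose zero set is the cone of nilpotent elements of $L_g$. The algebra $\FF[L_g]$ is a free module over $\FF[L_g]^\cA$.
\end{enumerate}
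\end{theorem}

\begin{proof}
1) Here $\ft=0$, and $h$ generates $G$. By (\ref{missing}), either $\fu=0$ or some homogeneous component of $U$ is zero. In the latter case $A^n=0$ for all $A\in\fu$. By Lemma \ref{linear}, $\FF[\fu]^K=\FF$. Theorem \ref{main} now gives the generators and the section. Both sides of (\ref{charpoly}) are invariant, so it suffices to compare them at $D=D(c,0,0)$. There the equality follows from Lemmas \ref{powers} and \ref{split}.

If $a=0$, then all elements of $L_g$ are nilpotent by (\ref{charpoly}), and the remaining assertions hold with $\fc=0$. So assume $a>0$.

2) and 3) Let $B'\subset B$ be generated by $x_0,\ldots,x_{af-1}$. Lemmas \ref{powers} and \ref{split}, as well as the definition of lifts, apply equally to $B'$. Let $\delta'$ and $\tau'$ be the analogues of $\delta$ and $\tau$ for $B'$. The element $\tau'$ has degree $g^{1-q^a}=e$, so $X=\delta'+\tau'\delta'$ has degree $g$. Its characteristic polynomial on $B'$ is $T^{q^a}-T$.

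Put $\Lambda=\FF_{q^a}\subset\FF$. Each $\lambda\in\Lambda$ is a simple eigenvalue of $X$. Since the functionals $\ve X^i$ span the dual of $B'$, we can choose an eigenvector $v_\lambda$ with $\ve(v_\lambda)=1$. Then $v_\lambda v_\mu=v_{\lambda+\mu}$, so $B'$ is the group algebra of the additive group $\Lambda$.

The derivations $X^{q^l}$, $0\le l<a$, have degree $g$. Their linear combinations are exactly the derivations $v_\lambda\mapsto Y(\lambda)v_\lambda$ with $Y\in\Hom_{\FF_q}(\Lambda,\FF)$. Let $\fc\subset L_g$ be the space of their lifts, which we identify with $\Hom_{\FF_q}(\Lambda,\FF)$. By Lemma \ref{split}, the elements of $\fc$ are simultaneously diagonalizable on $\ca$. The element $Y$ has eigenvalues $Y(\lambda)$, $\lambda\in\Lambda$, each counted $p^{m-af}$ times. Comparing (\ref{dickson}) with (\ref{charpoly}), we obtain
\begin{equation}\label{restrict}
c_{j+fl}|_\fc=d_l^{\,p^j}.
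\end{equation}
Since $\FF$ is perfect, this proves 3).

Let $\zeta\in\FF_q$ be a primitive $n$-th root of unity, and let $\theta$ act on $B'_{g^i}$ as multiplication by $\zeta^i$. From $\theta X\theta^{-1}=\zeta X$, we get $\theta^{-1}(v_\lambda)=v_{\zeta\lambda}$. Hence, for every $\sigma\in\GL(\Lambda)$, the automorphism $v_\lambda\mapsto v_{\sigma\lambda}$ of $B'$ commutes with $\theta$ and preserves the grading.

We extend this automorphism to an element of $\cA$. In type $W$, we fix the other variables. In type $S$, we divide $u_\ell$ by the Jacobian determinant. In type $H$, we transform $y_0,\ldots,y_{af-1}$ linearly over $B'$ so as to preserve $\sum_{i<af}y_i\,dx_i$. These extensions are compatible with the lifting of derivations, so they normalize $\fc$ and induce $\GL(\Lambda)$ on it. Conversely, an element of $N_\cA(\fc)$ permutes the weights of $\fc$ on $\ca$. These weights form the $\FF_q$-subspace $\Lambda\subset\fc^*$, so the element acts through $\GL(\Lambda)$. It remains to prove the maximality of $\fc$, which we do below.

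4) By (\ref{charpoly}), the common zero set $Z$ of the $c_i$ is the set of nilpotent elements of $L_g$. It is a cone of codimension at most $a$, and it meets the $a$-dimensional subspace $\fc$ only at $0$. So its codimension is exactly $a$. Hence the $c_i$ form a regular sequence, and $\FF[L_g]$ is free over the algebra they generate.

Finally, every subspace of $L_g$ of dimension greater than $a$ contains a nonzero element of $Z$, and so cannot consist of semisimple elements. This completes the proof of 2).
\end{proof}

For $n=1$, we have $q=p$ and $j=0$, and $a$ equals $m$, $m-1$ or $r$ in type $W$, $S$ or $H$, respectively. In this case, Theorem \ref{cyclic} reduces to the restriction theorem for the trivial grading. At the other extreme, every finite field of characteristic $p$ and every twist can occur.

\begin{corollary}
Under the assumptions of Theorem \ref{cyclic}, let $L$ be of type $W$. For $0\le i<f$, let $m_i$ be the number of variables of degree $g^{-p^i}$. Then $a=\min_im_i$, and $j$ is the least index at which this minimum is attained.

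In particular, let $q=p^f$ be any power of $p$, let $a\ge1$, and let $0\le j<f$. Then $W(af+j;\ul1)$ has a $\ZZ_{q-1}$-grading with little Weyl group $\GL_a(\FF_q)$ for which the restricted invariants are exactly the $p^j$-th powers of the Dickson invariants.
\end{corollary}

\begin{proof}
The procedure of Definition \ref{chain} needs a variable of degree $g^{-p^i}$ at steps $i,i+f,i+2f,\ldots$. Hence $k=\min_i(i+fm_i)$. For the second assertion, note that $p$ has order $f$ modulo $q-1$, and take $m_i=a+1$ for $i<j$ and $m_i=a$ for $i\ge j$.
\end{proof}

\end{document}
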